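\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,esint}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\Ac}{\mathring{A}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{rema}{Remark}

\title[The canonical foliation of a null cone]{The area preserving null mean curvature flow and the canonical foliation of asymptotically flat null cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

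\begin{abstract}
We consider asymptotically flat null cones in spacetimes of dimension $n+2\geq 4$. Kr\"oncke and Wolff showed for $n=2$ that an asymptotically Schwarzschild cone is foliated by surfaces of constant spacetime mean curvature, see \cite{KW1}. We prove that such a foliation exists on every cone with decay rate $\tau>(n-1)/2$ and future timelike Bondi energy-momentum, and that it singles out the rest frame. Its leaves are the only surfaces of constant spacetime mean curvature outside a compact set; no stability or pinching is assumed. If the energy-momentum is spacelike, there are no such surfaces. The leaves are obtained as limits of the area preserving null mean curvature flow, whose barycenter is shown to follow the gradient flow of the Bondi energy.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a spacetime of dimension $n+2\geq4$ and let $\N\subset M$ be an asymptotically flat null cone. The energy and the momentum which have not been radiated away before $\N$ form the Bondi energy-momentum vector $P$ (see \cite{BBM,Sachs,CP}). In the situations covered by the positive mass theorem, $P$ is future timelike unless it vanishes (see \cite{CJL}), and its length $m$ is the Bondi mass. It is natural to try to read off $m$ from large cross-sections $\Sigma\subset\N$ by means of the Hawking energy
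$$
m_H(\Sigma):=\frac{R^{n-1}}{2}\bigg(1-\frac{R^2}{n^2}\fint_\Sigma \mathcal H^2d\mu\bigg).
$$
Here, $R$ is the area radius of $\Sigma$ and $\mathcal H^2=g(\vec H,\vec H)$ is its spacetime mean curvature. However, the limit of $m_H$ depends on the foliation along which it is taken (see \cite{MS}). Even among asymptotically round foliations there is one for each observer at infinity, and only the observer at rest measures $m$. One would therefore like to have a geometric equation whose solutions foliate $\N$, are unique, and find the rest frame.

On spacelike slices, the corresponding problem is well understood. Huisken and Yau \cite{HY} used the volume preserving mean curvature flow to foliate asymptotically Schwarzschild ends of positive mass by stable spheres of constant mean curvature. The closeness to Schwarzschild was removed by Huang \cite{Huang} and Nerz \cite{Nerz} and, in all dimensions, by Eichmair and Koerber \cite{EK}; for the flow, see Sinestrari and Tenan \cite{ST}. Uniqueness among the stable spheres enclosing a large compact set was shown by Qing and Tian \cite{QT} and extended in \cite{Ma,EK}. Cederbaum and Sakovich \cite{CS} proposed to prescribe $\mathcal H^2$ instead of the mean curvature. Surfaces on which $\mathcal H^2$ is constant are called STCMC surfaces. In asymptotically hyperbolic manifolds, Neves and Tian \cite{NT} found that a Kazdan--Warner identity forces the leaves to balance the mass aspect. A related construction of distinguished spheres in perturbations of Kerr is due to Klainerman and Szeftel \cite{KS}.

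Much less is known on null cones. The STCMC cross-sections of the symmetric cones of the Schwarzschild spacetime were classified by Chen and Wang \cite{CW}. Roesch and Scheuer \cite{RS} introduced a mean curvature flow within null hypersurfaces, and Wolff \cite{W1} observed that on the Minkowski cone it is the two-dimensional Ricci flow. Using an area preserving version of this flow, Kr\"oncke and Wolff proved the following (see \cite{KW1} for the precise hypotheses).

\begin{thm}\label{kw}
Let $n=2$ and let $\N$ be an asymptotically Schwarzschild null cone of positive mass. Starting in a suitable a-priori class of large, almost round and almost unboosted cross-sections, the area preserving null mean curvature flow converges to an STCMC surface. The limits form an asymptotic foliation, which is unique within the a-priori class.
\end{thm}

The uniqueness question for such cones is studied further in \cite{KW2}. On an asymptotically Schwarzschild cone, the asymptotic shear vanishes, the mass aspect is constant and the rest frame is known in advance. None of this is true for a typical cone in a radiating spacetime. To our knowledge, both existence and uniqueness have remained open for general asymptotically flat cones. We settle both questions, in every dimension and in the range of decay rates known from the ADM mass. The definitions are given in section 2.

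\begin{thm}\label{main1}
Let $\N$ be an asymptotically flat null cone of order $\tau>(n-1)/2$ with Bondi energy-momentum $P$. There is a compact set $\mathcal K\subset\N$ with the following properties.
\begin{enumerate}[(i)]
\item If $P$ is future timelike, then $\N\setminus\mathcal K$ is foliated by STCMC surfaces $\Sigma_R$. After rescaling, they converge to the round sphere of the observer $P/m$, and $m_H(\Sigma_R)\to m$. Every STCMC cross-section contained in $\N\setminus\mathcal K$ is one of the leaves.
\item If $P$ is spacelike, then $\N\setminus\mathcal K$ contains no STCMC cross-section.
\end{enumerate}
\end{thm}

The uniqueness statement involves no stability assumption, no curvature bound, no relation between the inner and the outer radius and no energy condition. The leaves are constructed by the flow, which finds them from initial surfaces of any prescribed shape and boost.

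\begin{thm}\label{main2}
Let $\N$ be as above with $P$ future timelike. For every $\Lambda>0$ there is an $R_0$ with the following property. If a cross-section $\{r=\omega\}$ has area radius $R\geq R_0$ and $|\log(\omega/R)|_{C^3}\leq\Lambda$, then the area preserving null mean curvature flow starting there exists for all times and converges smoothly to $\Sigma_R$.
\end{thm}

More precise statements, including the law of motion towards the rest frame, are given in Theorem \ref{foliation}, Theorem \ref{flowthm} and Corollary \ref{unique}.

Our approach is taken from Koerber's work \cite{K} on the area preserving Willmore flow in asymptotically Schwarzschild manifolds. There, long time existence is reduced to the control of the barycenter. Its velocity is identified with the response of the problem to the symmetries of the flat model, which is computed on an approximating round sphere and has a good sign because the mass is positive. The remaining terms are either of lower order or integrable in time. We replace the translations of \cite{K} by Lorentz boosts and use the Minkowskian barycenter of \cite{CCS,W2}. The difficulty is that the shear perturbs the equation at order $R^{-\tau}$, whereas the mass only enters at order $R^{1-n}$. We use the constraint equations to show that the large terms consist of a double divergence and a multiple of the traceless second fundamental form. They therefore contribute only quadratically to the response to a boost, see Lemma \ref{sensitivity}. The same lemma yields uniqueness once the traceless second fundamental form of an STCMC surface is estimated independently of its boost. For this we combine a gradient estimate with a weighted version of Obata's argument \cite{Obata}.

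Section 2 contains the definitions and a normal form for $\mathcal H^2$. In section 3, we compute the response to boosts and prove integral estimates for arbitrary STCMC surfaces. In section 4, we show that the flow stays round while its barycenter stays bounded. In section 5, we derive the evolution of the barycenter and prove Theorem \ref{main1} and Theorem \ref{main2}.

\section{Preliminaries}
Let $n\geq 2$ and let $(M,g)$ be a Lorentzian manifold of dimension $n+2$ with connection $\overline\nabla$ and Einstein tensor $G$. A \textit{null cone} is a null hypersurface $\N\cong[r_0,\infty)\times\Sn$ such that $L=\partial_r$ is null and $\overline\nabla_LL=0$. We write $\gamma$ for the metric of the level set $S_r$, $\chi=\frac12\partial_r\gamma$ and $\theta=\tr_\gamma\chi$. Let $\uL$ be the null normal of $S_r$ with $g(L,\uL)=2$, let $\uth=\dv_{S_r}\uL$ and let $\zeta=\frac12g(\overline\nabla_{\cdot}L,\uL)$. The spacetime mean curvature of $S_r$ is then $\theta\uth$.

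We regard these quantities as $r$-dependent tensor fields on $\Sn$. Norms, derivatives and integrals without a subscript refer to the round metric $\sigma$. We put $D=r\partial_r$ and write $T=\Os(r^{-a})$ if $r^a|D^i\nabla^jT|$ is bounded for all $i,j\geq0$. The symbol $O$ denotes a bound without derivatives. We define $q,h,\vartheta,\kappa$ by
$$
\gamma=r^2q=r^2(\sigma+h),\qquad r\theta=n+\vartheta,\qquad r\uth=n+\kappa
$$
and call $\N$ \textit{asymptotically flat of order} $\tau>(n-1)/2$ if
\begin{align}
h,\ \zeta,\ \kappa=\Os(r^{-\tau}),\qquad G(L,L),\ G(L,\uL),\ r^{-1}G(L,\cdot)|_{TS_r}=\Os(r^{-2-2\tau}).\label{af}
\end{align}
The second condition makes the flux of matter through $\N$ integrable. For instance, the outgoing cones of a four-dimensional vacuum spacetime with a smooth null infinity satisfy (\ref{af}) with $\tau=1$. Decreasing $\tau$, we will always assume that
\begin{align}
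n-1<2\tau<n,\qquad\text{so that}\qquad \tfrac12<\tau<n-1.\label{range}
\end{align}
We also increase $r_0$ such that $|\vartheta|,|\kappa|\leq1$. The letter $c$ stands for positive constants which depend only on $\N$ and $\tau$ and, from section 4 on, on a parameter $\Lambda$.

A closed connected spacelike submanifold $\Sigma^n\subset\N$ is transversal to $L$ and hence covers $\Sn$. It is therefore a \textit{cross-section}, that is, the graph $\{r=\omega\}$ of a function on $\Sn$. We will describe it by $w=1/\omega$ and write $\mathcal H^2=n^2F(w)$.

\begin{lem}\label{graph}
There holds
$$
n^2F(w)=(n+\vartheta)\Big(2w\Delta_qw-(n+\vartheta)|\nabla_qw|_q^2+2Dh(\nabla_qw,\nabla_qw)+4w\zeta(\nabla_qw)+(n+\kappa)w^2\Big).
$$
Here, all operators are formed for fixed $r$ and then evaluated at $r=1/w$.
\end{lem}
\begin{proof}
The induced metric of $\Sigma$ is $\gamma|_{r=\omega}$ and $\dv_\Sigma L=\theta$. The second null normal is $\uL_\Sigma=\uL-2\nabla_\Sigma\omega+|\nabla_\gamma\omega|_\gamma^2L$. Using $\overline\nabla_L\uL=-2\zeta^\sharp$ and
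$$
\Delta_\Sigma\omega=\Delta_\gamma\omega+\theta|\nabla_\gamma\omega|_\gamma^2-2\chi(\nabla_\gamma\omega,\nabla_\gamma\omega),
$$
we obtain the well-known formula
$$
\dv_\Sigma\uL_\Sigma=\uth-4\zeta(\nabla_\gamma\omega)-2\Delta_\gamma\omega-\theta|\nabla_\gamma\omega|_\gamma^2+4\chi(\nabla_\gamma\omega,\nabla_\gamma\omega).
$$
We multiply by $\theta$ and insert $\chi=r(q+\frac12Dh)$, $\nabla_\gamma\omega=-\nabla_qw$ and $\Delta_\gamma\omega=-\Delta_qw+2w^{-1}|\nabla_qw|^2_q$.
\end{proof}

The data satisfy the null constraint equations (see for instance \cite{GJ}). In our conventions, they read
\begin{align}
G(L,L)&=-\partial_r\theta-|\chi|_\gamma^2,\label{c1}\\
G(L,\cdot)|_{TS_r}&=\partial_r\zeta+\theta\zeta+\dv_\gamma\chi-d\theta,\label{c2}\\
G(L,\uL)&=\partial_r\uth+\theta\uth-\operatorname{Sc}_\gamma+2\dv_\gamma\zeta+2|\zeta|_\gamma^2.\label{c3}
\end{align}
Let $\equiv$ denote equality up to $\Os(r^{-2\tau})$. Equation (\ref{c1}) gives $(D+1)\vartheta\equiv0$, whence $\vartheta\equiv fr^{-1}$ for some $f\in C^\infty(\Sn)$. If $n\geq3$, then $\tau>1$ and $f=0$. If $n=2$, we replace $r$ by the affine parameter $r-f/2$, after which $f=0$. This preserves (\ref{af}): the previous proof shows that $h$, $\zeta$ and $\kappa$ change by $\Os(r^{-1})$, and the new frame is a bounded combination of the old one. Let $j$ be the density of $q$ with respect to $\sigma$. Since $D\log j=\vartheta$, we may assume from now on that
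\begin{align}
\vartheta\equiv0,\qquad j\equiv1,\qquad\tr h\equiv0.\label{normal}
\end{align}

\begin{lem}\label{potential}
There are a traceless symmetric tensor $N=\Os(r^{-\tau})$ and a function $\mathfrak m\in C^\infty(\Sn)$ such that
\begin{gather*}
(2D+n)h\equiv(D+n)(D+n-1)N,\qquad 2\zeta-\dv h\equiv-(D+n-1)\dv N,\\
\kappa\equiv\dv\dv N-2n\mathfrak m\,r^{1-n}.
\end{gather*}
\end{lem}
\begin{proof}
By (\ref{normal}), there holds $\operatorname{Sc}_q\equiv n(n-1)+\dv\dv h$. Hence, (\ref{c2}) and (\ref{c3}) become
$$
(D+n)\zeta\equiv-\tfrac12D\dv h,\qquad (D+n-1)\kappa\equiv\dv\dv h-2\dv\zeta.
$$
Let $\mathring h$ be the traceless part of $h$. As $\tau<n-1$, integrating twice from $r_0$ gives a traceless tensor $l=\Os(r^{-\tau})$ with $(D+n)(D+n-1)l=\mathring h$. Put $N=(2D+n)l$. The first claim is immediate. As $2\tau<n$, the equation for $\zeta$ implies $\zeta\equiv-\frac12D(D+n-1)\dv l$, and the second claim follows. The equation for $\kappa$ now reads $(D+n-1)(\kappa-\dv\dv N)\equiv0$. As $2\tau>n-1$, this gives the third claim.
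\end{proof}

On the Minkowski cone, the metric of $\Sigma$ is $w^{-2}\sigma$ and $F$ reduces to
$$
F_0(w)=\frac2nw\Delta w-|\nabla w|^2+w^2=\frac{\operatorname{Sc}_{w^{-2}\sigma}}{n(n-1)}.
$$
Up to a factor, the traceless second fundamental form is then $\Ac(w):=\nabla^2w-\frac1n(\Delta w)\sigma$. We call an expression \textit{of order} $a$ if it has the form
\begin{align}
wE_1\cdot\nabla^2w+E_2(\nabla w,\nabla w)+wE_3(\nabla w)+w^2E_4\label{order}
\end{align}
with tensors $E_i=\Os(r^{-a})$ evaluated at $r=1/w$. It is then bounded by $cw^aQ(w)$, where
$$
Q(w):=w^2+|\nabla w|^2+w|\nabla^2w|.
$$

\begin{lem}\label{normalform}
The difference $F-F_0$ is of order $\tau$. There are traceless symmetric tensors $B_1=\Os(r^{n-1-\tau})$ and $B_2=\Os(r^{n-\tau})$ such that, up to an expression of order $2\tau$,
$$
F(w)=F_0(w)+w^{n+1}\Big(\dv\dv\big(B_1[w]\big)+B_2[w]\cdot\Ac(w)-2\mathfrak m\Big).
$$
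Here, $B_i[w]$ is the tensor field $x\mapsto B_i(1/w(x),x)$ on $\Sn$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{graph}. By (\ref{normal}) and Lemma \ref{potential} we have, up to order $2\tau$,
\begin{align*}
n(F-F_0)&=-2w\mathring h\cdot\Ac+\big((2D+n)h\big)(\nabla w,\nabla w)+2w(2\zeta-\dv h)(\nabla w)+w^2\kappa\\
&=-2w\mathring h\cdot\Ac-2n\mathfrak mw^{n+1}+\big((D+n)(D+n-1)N\big)(\nabla w,\nabla w)\\
&\qquad-2w\big((D+n-1)\dv N\big)(\nabla w)+w^2\dv\dv N.
\end{align*}
Let $B_1=\frac1nr^{n-1}N$ and regard it as a function of $w=1/r$ and $x$. Then
$$
n\partial_wB_1=-r^n(D+n-1)N,\qquad n\partial_w^2B_1=r^{n+1}(D+n)(D+n-1)N.
$$
By the chain rule, the three terms containing $N$ add up to
$$
nw^{n+1}\big(\dv\dv(B_1[w])-\partial_wB_1\cdot\Ac\big).
$$
The claim follows with $B_2=-\partial_wB_1-\frac2nr^n\mathring h$.
\end{proof}

The kernel of $\Ac$ is the space $\V$ of functions $V=a_0-a\cdot x$. On $\V$, the function $F_0(V)$ is the constant $a_0^2-|a|^2=:\langle V,V\rangle$, and we identify $\V$ with Minkowski space by means of this form. A non-zero $V$ is future timelike if and only if $V>0$, and future causal if and only if $V\geq0$. The hyperbolic space
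$$
\Hyp=\{V\in\V:\ V>0,\ \langle V,V\rangle=1\}
$$
parametrizes the observers, and $\{r=R/V\}$ are the round spheres of the observer $V$. We denote the $L^2$-projection onto $\V$ by $\pr$. The \textit{Bondi energy-momentum} $P\in\V$ is defined by
\begin{align}
\langle P,U\rangle:=-\frac1{2n}\lim_{r\to\infty}r^{n-1}\fint\kappa U=\fint\mathfrak mU,\qquad U\in\V.\label{bondi}
\end{align}
The limit exists by Lemma \ref{potential}, as $\dv\dv N$ is orthogonal to $\V$. In a Bondi--Sachs spacetime, $-r\kappa/4$ converges to the Bondi mass aspect up to a multiple of the double divergence of the shear, so (\ref{bondi}) is the usual definition.

A conformal diffeomorphism $\varphi$ with $\varphi^*\sigma=e^{2f}\sigma$ acts by $w\mapsto e^{-f}w\circ\varphi$. This pulls back $w^{-2}\sigma$, turns $\Ac(w)$ into $e^{-f}\varphi^*\Ac(w)$ and restricts to the standard action of the Lorentz group on $\V$. For a conformal Killing field $X$ we put $w_X:=\frac1n(\dv X)w-X(w)$. Then
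\begin{align}
\Ac(w_X)=\tfrac1n(\dv X)\Ac(w)-\mathcal L_X\Ac(w),\qquad nw^{-n-1}w_X=\dv(w^{-n}X),\label{covariance}
\end{align}
and every skew-adjoint endomorphism of $\V$ is of the form $V\mapsto V_X$. We fix a norm $|X|$ on the space of conformal Killing fields. Commuting derivatives gives $\dv\Ac(w)=\frac{n-1}n\nabla(\Delta w+nw)$ and thus $\nabla F_0(w)=\frac2{n-1}w^n\dv(w^{1-n}\Ac(w))$. For every vector field $\xi$ and every constant $\lambda$ it follows that
\begin{align}
\int(F_0(w)-\lambda)\dv(w^{-n}\xi)=\frac2{n-1}\int w^{1-n}\Ac(w)\cdot\nabla\xi.\label{obata}
\end{align}
For $\xi=X$, the right hand side vanishes and (\ref{obata}) is the Kazdan--Warner identity \cite{KaWa}. For $\xi=\nabla w$, it is the identity used by Obata \cite{Obata}.

Finally, the \textit{area preserving null mean curvature flow} of \cite{KW1} is
\begin{align}
\partial_t\omega=-\frac1{2\theta}\bigg(\mathcal H^2-\fint_{\Sigma_t}\mathcal H^2d\mu\bigg).\label{flow}
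\end{align}
It preserves the area since $\partial_td\mu=\theta\,\partial_t\omega\,d\mu$, and its stationary points are the STCMC surfaces. On the Minkowski cone, it is the normalized Yamabe flow of $w^{-2}\sigma$ up to a constant factor in time. We will use the following result of Hamilton \cite{Ham} and Chow \cite{Chow} for $n=2$ and of Ye \cite{Ye} for $n\geq3$.

\begin{thm}\label{yamabe}
The normalized Yamabe flow of any metric conformal to $\sigma$ exists for all times and converges smoothly to a metric of constant curvature.
\end{thm}

\section{Integral curvature estimates}
We begin with the response of an arbitrary cross-section to a boost. Apart from the term containing $\mathfrak m$, every term which is linear in the perturbation carries a factor $\Ac$.

\begin{lem}\label{sensitivity}
For every cross-section, every conformal Killing field $X$ and every constant $\lambda$ there holds
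\begin{align*}
&\bigg|\int(F(w)-\lambda)w^{-n-1}w_X+2\int\mathfrak m\,w_X\bigg|\\
&\qquad\leq c|X|\int(w+|\nabla w|)\Big(w^{\tau-n}|\Ac(w)|+w^{2\tau-n-1}Q(w)\Big).
\end{align*}
\end{lem}
\begin{proof}
We insert Lemma \ref{normalform}. By (\ref{covariance}) and (\ref{obata}), the term $F_0-\lambda$ does not contribute. The term with $B_2$ and the expression of order $2\tau$ are estimated using $|w_X|\leq c|X|(w+|\nabla w|)$. Since $B_1$ is traceless,
$$
\int w_X\dv\dv(B_1[w])=\int B_1[w]\cdot\Ac(w_X).
$$
We use (\ref{covariance}) and integrate by parts once more to remove the derivative from $\Ac(w)$. The claim follows because $|B_1[w]|+|\nabla(B_1[w])|\leq cw^{\tau-n}(w+|\nabla w|)$.
\end{proof}

For the rest of this section, we consider an STCMC surface for which $\delta:=\max w$ is sufficiently small in terms of $\N$. We write $w=\delta v$ and $F(w)=\delta^2\lambda$, so that $0<v\leq1$ and $\max v=1$. No lower bound for $v$ is assumed. Evaluating Lemma \ref{graph} at a minimum of $w$ shows that $\lambda>0$. We abbreviate $\Ac=\Ac(v)$, $Q=Q(v)$, $e=(\delta v)^\tau$ and
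$$
\Pi:=\frac{\lambda+|\nabla v|^2+v^2}{v}.
$$
For the unperturbed equation, this auxiliary function is known from proofs of Obata's theorem, see \cite{Wang}. Each of $v$, $|\nabla v|$ and $|\nabla v|^2/v$ is at most $\Pi$. Since $F-F_0$ is of the form (\ref{order}), the equation can be written as
\begin{align}
\mathcal Av:=a^{ij}\nabla_i\nabla_jv=\frac n2(\Pi-2v)+b,\label{pde}
\end{align}
where $a=\sigma^{-1}+\frac n2E_1$ is symmetric and $b$ collects the terms with $E_2,E_3,E_4$. As tensor fields on $\Sn$, the coefficients satisfy $|E_i|\leq ce$ and $|\nabla E_i|\leq ce(1+|\nabla v|/v)$. Consequently,
\begin{align}
|a-\sigma^{-1}|\leq ce,\qquad |b|+|\nabla v||\nabla a|\leq ce\Pi,\qquad|\nabla v||\nabla b|\leq ce\Pi(\Pi+|\nabla^2v|).\label{coeff}
\end{align}
In particular, (\ref{pde}) bounds the trace of $\nabla^2v$, and we obtain
\begin{align}
Q\leq cv(\Pi+|\Ac|).\label{Qbound}
\end{align}

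\begin{lem}\label{gradient}
There holds $\Pi\leq c$.
\end{lem}
\begin{proof}
Let $K=\nabla^2v-\frac12(\Pi-2v)\sigma$. Then $v\nabla\Pi=2K(\nabla v)$, so $|\nabla v||\nabla\Pi|\leq2|K|\Pi$. By (\ref{pde}), we have $|\tr K|\leq ce(\Pi+|K|)$. Let $\simeq$ denote equality up to $O(e(\Pi^2+|K|^2))$. Commuting derivatives and using (\ref{pde}) and (\ref{coeff}), we find
\begin{align*}
\mathcal A|\nabla v|^2&\simeq2|\nabla^2v|^2+2\nabla v\cdot\nabla\mathcal Av+2(n-1)|\nabla v|^2\\
&\simeq2|K|^2+\tfrac n2(\Pi-2v)^2+n\nabla v\cdot\nabla\Pi-2|\nabla v|^2,\\
\mathcal A(v^2)&\simeq nv(\Pi-2v)+2|\nabla v|^2,\\
\mathcal A(v\Pi)&\simeq v\mathcal A\Pi+2\nabla v\cdot\nabla\Pi+\tfrac n2\Pi(\Pi-2v).
\end{align*}
Let $\mathcal Mu=v\mathcal Au-(n-2)\nabla v\cdot\nabla u$. Since $v\Pi=\lambda+|\nabla v|^2+v^2$, it follows that $\mathcal M\Pi\simeq2|K|^2$. Hence, $\mathcal M\Pi\geq-c\delta^\tau v^\tau\Pi^2$. On the other hand, as $\tau+1-\frac n2>\frac12$,
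$$
\mathcal Mv^\tau=\tau v^{\tau-1}\Big(\tfrac n2\lambda+\big(\tau+1-\tfrac n2\big)|\nabla v|^2-\tfrac n2v^2+O(ev\Pi)\Big)\geq\tau v^\tau\big(\tfrac14\Pi-nv\big).
$$
Let $\nu\in(0,1)$ and consider a maximum point of $\log\Pi+\nu v^\tau$. There, $v|\nabla\log\Pi|^2=\nu^2\tau^2v^{2\tau-1}|\nabla v|^2\leq c\nu^2v^\tau\Pi$ and therefore
$$
0\geq\mathcal M(\log\Pi+\nu v^\tau)\geq v^\tau\Big(\big(\tfrac14\nu\tau-c\nu^2-c\delta^\tau\big)\Pi-n\nu\tau v\Big).
$$
If first $\nu$ and then $\delta$ are chosen small, we obtain $\Pi\leq8n$ at this point. Thus, $\log\Pi\leq\log(8n)+1$ everywhere.
\end{proof}

We now put
$$
p:=n-\tau-\tfrac12\in\big(\tfrac{n-1}2,\tfrac n2\big),\qquad\phi:=v-\pr v,\qquad Y:=\int v^{1-n}|\Ac|^2.
$$

\begin{lem}\label{hardy}
There holds $\int v^{-p}\Pi\leq c$ as well as
$$
|\phi|^2_{W^{2,2}}+\int\Big(v^{1-p}|\nabla^2\phi|^2+v^{-p}\Pi|\nabla\phi|^2\Big)\leq cY.
$$
\end{lem}
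\begin{proof}
Since $p<n/2$, (\ref{pde}) and (\ref{coeff}) give
\begin{align}
\dv\big(v^{-p}a(\nabla v)\big)\geq v^{-p}\Big(\big(\tfrac n2-p-c\delta^\tau\big)\Pi-nv\Big)\geq c^{-1}v^{-p}\Pi-nv^{1-p}.\label{super}
\end{align}
Let $\xi$ be any tensor field. We multiply by $|\xi|^2$, integrate by parts and use $|\nabla v|^2\leq v\Pi$ and Young's inequality. This gives the Hardy inequality
\begin{align}
\int v^{-p}\Pi|\xi|^2\leq c\int v^{1-p}\big(|\xi|^2+|\nabla\xi|^2\big).\label{hardyineq}
\end{align}
Let $\varpi=1$ if $n=2$ and $\varpi=v^{1-p}$ if $n\geq3$. In both cases, $\max\{1,v^{1-p}\}\leq\varpi\leq v^{1-n}$ and $\min\varpi=1$. If $n\geq3$, then $p>1$ and (\ref{super}) shows that $\dv(a(\nabla\varpi))\leq c\varpi$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, there holds $\fint_B\varpi\leq c\inf_B\varpi$ for every ball $B\subset\Sn$. In other words, $\varpi$ is a Muckenhoupt $A_1$-weight with constant at most $c$. In particular, $\int\varpi\leq c$, and (\ref{hardyineq}) with $\xi=1$ gives the first claim.

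Next, $\dv\dv\Ac=\frac{n-1}n\Delta(\Delta+n)\phi$, and $\Delta(\Delta+n)$ is invertible on the $L^2$-complement of $\V$. Hence, $\phi$, $\nabla\phi$ and $\nabla^2\phi$ are obtained from $\Ac$ by fixed classical pseudodifferential operators of order at most zero. These are Calder\'on--Zygmund operators. They are therefore bounded on $L^2(\varpi)$, with a bound depending on $\varpi$ only through its $A_1$-constant (see \cite{CF} and \cite[Chapters V and VI]{Stein}). Thus,
$$
\int\varpi\big(\phi^2+|\nabla\phi|^2+|\nabla^2\phi|^2\big)\leq c\int\varpi|\Ac|^2\leq cY.
$$
The second claim follows from this and (\ref{hardyineq}) with $\xi=\nabla\phi$.
\end{proof}

\begin{lem}\label{roundness}
There holds $Y\leq c\delta^{2\tau}$ and $J:=\int v^{-p-2}Q^2\leq c$.
\end{lem}
\begin{proof}
By (\ref{Qbound}), the two previous lemmas and $p\leq n-1$, we have
$$
J\leq c\int v^{-p}(\Pi^2+|\Ac|^2)\leq c(1+Y).
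$$
We apply (\ref{obata}) to $v$ with $\xi=\nabla\phi$ and use $|F_0(v)-\lambda|\leq ceQ$. Since $\tau-n-1=-\frac{p+2}2-\frac{p+1}2$, H\"older's inequality and Lemma \ref{hardy} give
\begin{align*}
Y&\leq c\delta^\tau\int v^{\tau-n-1}Q\big(v|\nabla^2\phi|+|\nabla v||\nabla\phi|\big)\\
&\leq c\delta^\tau J^{\frac12}\bigg(\int v^{1-p}|\nabla^2\phi|^2+v^{-p}\Pi|\nabla\phi|^2\bigg)^{\frac12}\leq c\delta^\tau J^{\frac12}Y^{\frac12}.
\end{align*}
Hence, $Y\leq c\delta^{2\tau}(1+Y)$, and both claims follow if $\delta$ is small.
\end{proof}

\begin{lem}\label{compactness}
Let $w_i=\delta_iv_i$ be a sequence of STCMC surfaces with $\delta_i=\max w_i\to0$. Then $P$ is not spacelike. If $P$ is timelike, a subsequence of $v_i$ converges smoothly to a positive function which is a multiple of $P$.
\end{lem}
\begin{proof}
We omit the index. After dividing by $\delta$, Lemma \ref{sensitivity} yields
$$
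\bigg|\int\mathfrak m\,v_X\bigg|\leq c|X|\delta^{1-n}\int(v+|\nabla v|)\Big(\delta^\tau v^{\tau-n}|\Ac|+\delta^{2\tau}v^{2\tau-n-1}Q\Big).
$$
By Lemma \ref{hardy}, $I:=\int v^{-p-1}(v+|\nabla v|)^2\leq c$. As $\tau>\frac12$ and $v\leq1$, we have
$$
v^{\tau-n}\leq v^{-\frac{p+1}2}v^{\frac{1-n}2},\qquad v^{2\tau-n-1}\leq v^{-\frac{p+1}2}v^{-\frac{p+2}2}.
$$
Lemma \ref{roundness} therefore implies
\begin{align}
\bigg|\int\mathfrak m\,v_X\bigg|\leq c|X|\delta^{1-n}I^{\frac12}\big(\delta^\tau Y^{\frac12}+\delta^{2\tau}J^{\frac12}\big)\leq c|X|\delta^{2\tau+1-n}\to0.\label{balance}
\end{align}
By Lemma \ref{gradient}, the functions $v$ are uniformly Lipschitz, so a subsequence converges uniformly to some $V\geq0$ with $\max V=1$. Since $\phi\to0$ in $W^{2,2}$, we have $V\in\V$ and $v\to V$ in $W^{2,2}$. From (\ref{bondi}) and (\ref{balance}) we conclude that $\langle P,V_X\rangle=0$ for all $X$. The vectors $V_X$ span the orthogonal space of $V$. Hence, $P$ is a multiple of the causal vector $V$.

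If $P$ is timelike, then $V>0$ and $v$ is bounded away from zero. The constants $\lambda$ are bounded by Lemma \ref{gradient}. Thus, (\ref{pde}) has uniformly Lipschitz coefficients and a bounded right hand side, and elliptic regularity bounds all derivatives of $v$.
\end{proof}

\section{A-priori estimates}
From now on, we assume that $P=mV_*$ with $m>0$ and $V_*\in\Hyp$. Given a solution of (\ref{flow}) with area radius $R$, we put
$$
\epsilon=R^{-1},\qquad w=\epsilon v,\qquad s=\tfrac n2\epsilon^2t,\qquad F_\epsilon(v)=\epsilon^{-2}F(\epsilon v).
$$
The flow and the area constraint become
\begin{align}
\partial_sv=\frac n{n+\vartheta}\,v\big(F_\epsilon(v)-\overline F_\epsilon(v)\big),\qquad A_\epsilon(v):=\fint jv^{-n}=1,\label{rescaled}
\end{align}
where $\overline F_\epsilon$ is the mean value of $F_\epsilon$ with respect to the density $jv^{-n}$. By $\epsilon=0$ we mean the same equation on the Minkowski cone.

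We fix $\alpha\in(0,1)$ and write $\|\cdot\|$ for the norm of $C^{2,\alpha}(\Sn)$. A family of maps between open subsets of Banach spaces is called \textit{uniformly smooth} if it is smooth in its argument and in $\log\epsilon$, and each derivative is bounded independently of $\epsilon$. A coefficient $\Os(r^{-a})$ evaluated at $r=1/(\epsilon v)$ is $O(\epsilon^a)$ together with all derivatives in $x$, $v$ and $\log\epsilon$, as long as $v$ stays in a compact subset of $(0,\infty)$. In particular, $\vartheta$ and $j-1$ are $O(\epsilon^{2\tau})$. All statements below are understood to hold for sufficiently small $\epsilon$.

\begin{lem}\label{dependence}
Let $v^0\in C^{2+\alpha,1+\alpha/2}(\Sn\times[0,s_0])$ be a positive solution of the evolution equation in (\ref{rescaled}) with $\epsilon=0$. For initial values in a fixed $C^{2,\alpha}$-neighbourhood of $v^0(0)$, the solution with parameter $\epsilon$ exists on $[0,s_0]$. The solution map into $C^{2+\alpha,1+\alpha/2}$ is uniformly smooth and differs from the one for $\epsilon=0$ by $O(\epsilon^\tau)$.
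\end{lem}
\begin{proof}
Consider the map from the positive functions in $C^{2+\alpha,1+\alpha/2}$ to $C^{\alpha,\alpha/2}\times C^{2,\alpha}$ which sends $v$ to the difference of the two sides of the equation and to $v(0)$. Near $v^0$, it is uniformly smooth and differs from the map for $\epsilon=0$ by $O(\epsilon^\tau)$ together with all derivatives. After an integration by parts, $\overline F_0$ only involves $v$ and $\nabla v$. The derivative at $v^0$ for $\epsilon=0$ is therefore a linear uniformly parabolic initial value problem with a non-local term of lower order. By Schauder theory, it is an isomorphism. The claim follows from the inverse function theorem.
\end{proof}

By parabolic regularity, these solutions are smooth for $s>0$. We define the \textit{barycenter} $Z(v)\in\V$ and its direction $V(v)\in\Hyp$ by
$$
\langle Z(v),U\rangle=\fint Uv^{-n-1}\quad\text{for }U\in\V,\qquad V(v)=\frac{Z(v)}{\langle Z(v),Z(v)\rangle^{1/2}}.
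$$
On the Minkowski cone, $Z$ is the mean position vector of the cross-section, see \cite{CCS,W2}. It is an average of future null vectors and hence future timelike. As $Z$ is Lorentz equivariant and $Z(1)=1$, there holds $Z(V)=V$ for all $V\in\Hyp$. We write
$$
V(v)=\sqrt{1+|y|^2}\,V_*+y,\qquad\langle y,V_*\rangle=0,\qquad |y|^2:=-\langle y,y\rangle.
$$
Then $|y|=\sinh d$, where $d$ is the hyperbolic distance of $V(v)$ from $V_*$. As before, $\phi=v-\pr v$.

We fix $\Lambda\geq2$. The map $v\mapsto(y,\phi,A_0(v))$ sends $kV$, where $k>0$ and $V\in\Hyp$, to $(y(V),0,k^{-n})$. Thus, it is injective on $\Hyp$, and its derivative there is an isomorphism. Moreover, $A_\epsilon-A_0=O(\epsilon^{2\tau})$ with all derivatives. By the inverse function theorem, $(y,\phi)$ are coordinates on $\{A_\epsilon=1\}$ within a fixed $C^{2,\alpha}$-neighbourhood of $\Hyp\cap\{|y|\leq\Lambda+2\}$. The function $v$ depends on them in a uniformly smooth way, and
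\begin{align}
\|v-V(v)\|\leq c(\|\phi\|+\epsilon^{2\tau}),\qquad\|\epsilon\partial_\epsilon v\|\leq c\epsilon^{2\tau}.\label{coordinates}
\end{align}
We call a function $v$ in this coordinate neighbourhood \textit{admissible} if
$$
|y|\leq\Lambda+1,\qquad\|\phi\|\leq\eta,
$$
where $\eta=\eta(\N,\Lambda)>0$ is a small constant.

\begin{lem}\label{step}
There is an $s_1=s_1(\N,\Lambda)>0$ such that the following holds if $\eta$ is small. The flow starting at an admissible $v$ with $V=V(v)$ exists on $[0,s_1]$ and satisfies
\begin{align}
\|v(s)-V\|\leq c(\|\phi\|+\epsilon^\tau).\label{close}
\end{align}
The coordinates $(y_+,\phi_+)=:\Psi_\epsilon(y,\phi)$ of $v(s_1)$ are uniformly smooth functions, and
\begin{align}
\phi_+=\Gamma_y\phi+O(\|\phi\|^2+\epsilon^\tau)\label{phiplus}
\end{align}
for linear maps $\Gamma_y$ of norm at most $\frac14$. In particular, there is a constant $c_0$ such that
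\begin{align}
\|\phi_+\|\leq\tfrac12\|\phi\|+c_0\epsilon^\tau.\label{decay}
\end{align}
\end{lem}
\begin{proof}
Each $V\in\Hyp$ is stationary for $\epsilon=0$. Writing a variation as $V\psi$, the linearized equation is
$$
\partial_s\psi=\tfrac2n(\Delta_V+n)(\psi-\overline\psi),
$$
where the Laplacian and the mean value refer to the round metric $V^{-2}\sigma$. This is clear for $V=1$ and follows in general by equivariance. The spherical harmonics of degree at most one of this metric are the functions $U/V$ with $U\in\V$. They are stationary, and their complement decays exponentially. Hence, the solution operator $\mathcal S_V(s)$ acting on $V\psi$ fixes $\V$, and we can choose $s_1$ such that $\Gamma_y:=(1-\pr)\mathcal S_V(s_1)$ has norm at most $\frac14$ on $C^{2,\alpha}$ for all $|y|\leq\Lambda+1$.

We apply Lemma \ref{dependence} to the compact family of solutions $v^0=V$. Together with (\ref{coordinates}), this gives (\ref{close}), the smoothness of $\Psi_\epsilon$ and
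$$
v(s_1)=V+\mathcal S_V(s_1)(v-V)+O(\|\phi\|^2+\epsilon^\tau).
$$
Since $v-V-\phi\in\V$, applying $1-\pr$ gives (\ref{phiplus}).
\end{proof}

Thus, the flow can only leave the admissible class if its barycenter moves away from $V_*$.

\section{The evolution of the barycenter}
The next lemma plays the role of the differential inequality in \cite[section 5]{K}. Its leading term is a multiple of the negative gradient of the Bondi energy $V\mapsto\langle P,V\rangle$ on $\Hyp$.

\begin{lem}\label{barycenter}
In the situation of Lemma \ref{step}, there holds for $0<s\leq s_1$
\begin{align}
\frac d{ds}V(v(s))=2(n+1)\epsilon^{n-1}\big(P-\langle P,V\rangle V\big)+O(\|\phi\|^2+\epsilon^{2\tau}).\label{ode}
\end{align}
Consequently, with $\beta:=2(n+1)ms_1\epsilon^{n-1}$,
\begin{align}
y_+=\big(1-\beta\sqrt{1+|y|^2}\big)y+\mathcal R,\qquad|\mathcal R|\leq c(\|\phi\|^2+\epsilon^{2\tau}).\label{yplus}
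\end{align}
\end{lem}
\begin{proof}
Let $\rho=\|\phi\|+\epsilon^\tau$. By (\ref{close}), the quantities $\|v-V\|$, $\Ac(v)$, $Z(v)-V$ and $F_\epsilon-\overline F_\epsilon$ are $O(\rho)$ on $[0,s_1]$. By (\ref{range}), we also have $\epsilon^{n-1}\leq\rho$. For a fixed $U\in\V$, equation (\ref{rescaled}) gives
$$
\frac d{ds}\langle Z,U\rangle=-(n+1)\fint(F_\epsilon-\overline F_\epsilon)v^{-n-1}U+O(\rho^2).
$$
We choose $X$ with $|X|\leq c$ such that $U=\langle U,V\rangle V+V_X$. Replacing $U$ by $\langle U,V\rangle v+v_X$ in the integral causes an error $O(\rho^2)$. Since $j=1+O(\epsilon^{2\tau})$, there holds $\fint(F_\epsilon-\overline F_\epsilon)v^{-n}=O(\rho^2)$. Lemma \ref{sensitivity} for $w=\epsilon v$ and (\ref{bondi}) yield
$$
\fint(F_\epsilon-\overline F_\epsilon)v^{-n-1}v_X=-2\epsilon^{n-1}\fint\mathfrak m\,v_X+O(\epsilon^\tau\rho)=-2\epsilon^{n-1}\langle P,V_X\rangle+O(\rho^2).
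$$
As $\langle P,V_X\rangle=\langle P-\langle P,V\rangle V,U\rangle$, the derivative of $Z$ is given by the right hand side of (\ref{ode}). The leading term is orthogonal to $V$ and $Z=V+O(\rho)$, so normalizing $Z$ only changes the error term. Integrating and taking the component orthogonal to $V_*$ gives (\ref{yplus}).
\end{proof}

In order to obtain convergence, we differentiate these estimates. We fix $\tau'\in(\frac{n-1}2,\tau)$, so that $\epsilon^{2\tau'}/\beta\to0$, and consider the closed convex set
$$
\mathcal D=\{(y,\phi):\ |y|\leq\Lambda,\ \|\phi\|\leq4c_0\epsilon^\tau\}.
$$

\begin{lem}\label{contraction}
On $\mathcal D$ there holds
\begin{align*}
|\partial_y\mathcal R|+|\epsilon\partial_\epsilon\mathcal R|&\leq c\epsilon^{2\tau'},&\|\partial_\phi\mathcal R\|&\leq c\epsilon^\tau,\\
\|\partial_y\phi_+\|+\|\epsilon\partial_\epsilon\phi_+\|&\leq c\epsilon^{\tau'},&\|\partial_\phi\phi_+\|&\leq\tfrac12.
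\end{align*}
The map $\Psi_\epsilon$ sends $\mathcal D$ into itself and contracts the norm $|y|+\epsilon^{\tau'}\|\phi\|$ by the factor $1-\beta/2$.
\end{lem}
\begin{proof}
By Taylor's theorem, a smooth function $f$ on $[-\ell,\ell]$ with values in a Banach space satisfies
$$
|f'(0)|\leq c_k\big(\ell^{-1}\sup|f|+\ell^{k-1}\sup|f^{(k)}|\big)
$$
for all $k\geq2$. We apply this along line segments, using uniform smoothness together with (\ref{phiplus}) and (\ref{yplus}). In the directions of $y$ and $\log\epsilon$, we take $\ell=\epsilon^{\tau-\tau'}$ and $k$ large. In the direction of $\phi$, we take $k=2$, with $\ell=\epsilon^\tau$ for $\mathcal R$ and $\ell=\epsilon^{\tau/2}$ for $\phi_+-\Gamma_y\phi$. This gives the four estimates.

The invariance of $\mathcal D$ follows from (\ref{decay}) and (\ref{yplus}). The derivative of $y\mapsto\sqrt{1+|y|^2}\,y$ is symmetric with eigenvalues in $[1,c]$. Denoting the difference of two points of $\mathcal D$ by $(\hat y,\hat\phi)$ and the difference of their images by $(\hat y_+,\hat\phi_+)$, we therefore find
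$$
|\hat y_+|+\epsilon^{\tau'}\|\hat\phi_+\|\leq(1-\beta+c\epsilon^{2\tau'})|\hat y|+\big(\tfrac12+c\epsilon^{\tau-\tau'}\big)\epsilon^{\tau'}\|\hat\phi\|.
$$
The claim follows for small $\epsilon$.
\end{proof}

We can now construct the foliation.

\begin{thm}\label{foliation}
Let $P=mV_*$ be future timelike. For large $R$ there are STCMC surfaces $\Sigma_R=\{r=R/v_R\}$ with area radius $R$ which form a smooth foliation of the complement of a compact subset of $\N$ and satisfy
$$
\|v_R-V_*\|+|m_H(\Sigma_R)-m|\leq cR^{n-1-2\tau}.
$$
For every $\Lambda\geq2$ there are $\eta,R_0>0$ such that, if $R\geq R_0$, the flow starting at any admissible $v$ with $|y|\leq\Lambda-1$ exists for all times and converges smoothly and exponentially to $v_R$.
\end{thm}
\begin{proof}
By Lemma \ref{contraction}, $\Psi_\epsilon$ has a unique fixed point in $\mathcal D$. Let $v_R$ be the corresponding function. By (\ref{decay}) and (\ref{yplus}), every admissible fixed point satisfies
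\begin{align}
\|\phi\|\leq2c_0\epsilon^\tau,\qquad|y|\leq c\epsilon^{2\tau+1-n},\label{fixed}
\end{align}
and thus lies in $\mathcal D$. The flow starting at $v_R$ is periodic. By (\ref{close}), each of its time slices is an admissible fixed point and hence equal to $v_R$. Therefore, $v_R$ is stationary and defines an STCMC surface. By uniqueness, $v_R$ does not depend on $\Lambda$ once $R$ is large. The estimate for $v_R-V_*$ follows from (\ref{coordinates}), (\ref{fixed}) and $\tau>2\tau+1-n$.

The implicit function theorem shows that the fixed point depends smoothly on $\epsilon$. Let a dot denote $\epsilon\frac d{d\epsilon}$. By Lemma \ref{contraction} and (\ref{fixed}), the norm of $\epsilon\partial_\epsilon\Psi_\epsilon$ at the fixed point is at most $c\beta|y|+c\epsilon^{2\tau'}\leq c\epsilon^{2\tau'}$. The contraction property gives $|\dot y|\leq c\epsilon^{2\tau'}/\beta$, and the second component of the fixed point equation then gives $\|\dot\phi\|\leq c\epsilon^{\tau'}$. With (\ref{coordinates}) we conclude that
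$$
\frac d{d\epsilon}(\epsilon v_R)=v_R+\dot v_R\to V_*>0
$$
uniformly as $\epsilon\to0$. Hence, the surfaces $\Sigma_R$ form a foliation, which is smooth by elliptic regularity.

Next, $m_H(\Sigma_R)=\frac12\epsilon^{1-n}(1-\overline F_\epsilon(v_R))$. The Yamabe functional $A_0^{2/n}\overline F_0$ has a critical point with value one at $V(v_R)$. Since $\|v_R-V(v_R)\|\leq c\epsilon^\tau$ and $A_0(v_R)=1+O(\epsilon^{2\tau})$, we obtain $\overline F_0(v_R)=1+O(\epsilon^{2\tau})$. We integrate Lemma \ref{normalform} against $w^{-n}$. After integrating by parts, the terms with $B_1$ and $B_2$ both contain the factor $\Ac(v_R)=O(\epsilon^\tau)$. Thus,
$$
\overline F_\epsilon(v_R)=1-2\epsilon^{n-1}\fint\mathfrak m\,v_R+O(\epsilon^{2\tau})=1-2m\epsilon^{n-1}+O(\epsilon^{2\tau}),
$$
which is the estimate for $m_H$.

Finally, let $(y_0,\phi_0)$ be admissible with $|y_0|\leq\Lambda-1$ and let $(y_k,\phi_k)$ be its iterates under $\Psi_\epsilon$. As long as the previous iterates are admissible, (\ref{decay}) and (\ref{yplus}) give
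\begin{align}
\|\phi_k\|\leq2^{-k}\|\phi_0\|+2c_0\epsilon^\tau,\qquad|y_k|\leq(1-\beta)^k|y_0|+c\|\phi_0\|^2+c\epsilon^{2\tau}/\beta.\label{orbit}
\end{align}
If $\eta$ and $\epsilon$ are small, it follows by induction that $\|\phi_k\|\leq\eta$ and $|y_k|\leq\Lambda$ for all $k$. Hence, the flow exists for all times. The iterates eventually enter $\mathcal D$ and then converge exponentially to the fixed point. Lemma \ref{dependence} covers the intermediate times, and parabolic regularity gives smooth convergence.
\end{proof}

The following result contains Theorem \ref{main2}. It shows that a surface becomes round on the time scale $R^2$ and is then boosted into the rest frame on the time scale $R^{n+1}$.

\begin{thm}\label{flowthm}
Let $P=mV_*$ be future timelike. Let $\{r=R_i/v_i\}$ be cross-sections with area radii $R_i\to\infty$ such that $v_i$ converges in $C^{2,\alpha}$ to a positive function $v^0$. Let $V_0\in\Hyp$ be the limit of the flow with $\epsilon=0$ starting at $v^0$. For large $i$, the flow starting at $v_i$ exists for all times and converges smoothly to $v_{R_i}$. For every $T>0$, its value at the time $t=TR_i^{n+1}$ converges in $C^{2,\alpha}$ to $V(T)$ as $i\to\infty$, where
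$$
V'=n(n+1)\big(P-\langle P,V\rangle V\big),\qquad V(0)=V_0.
$$
Thus, $V(T)$ moves along a geodesic towards $V_*$, and its distance $d(T)$ from $V_*$ is given by
$$
\tanh\frac{d(T)}2=\exp\big(-n(n+1)mT\big)\tanh\frac{d(0)}2.
$$
\end{thm}
\begin{proof}
The flow $v^0(s)$ with $\epsilon=0$ is smooth for $s>0$ and satisfies $A_0=1$. By Theorem \ref{yamabe}, it converges to some $V_0\in\Hyp$. Let $\Lambda=|y(V_0)|+2$ and let $s_0$ be large. By Lemma \ref{dependence}, $v_i(s_0)\to v^0(s_0)$. Hence, $v_i(s_0)$ is admissible with $|y|\leq\Lambda-1$ for large $i$, and Theorem \ref{foliation} gives the first claim.

Let $(y_k,\phi_k)$ be the coordinates of $v_i(s_0+ks_1)$. According to (\ref{yplus}), $y_k$ is a perturbed Euler scheme with step size $\beta$ for the equation $y'=-\sqrt{1+|y|^2}\,y$. The time $t=TR_i^{n+1}$ is reached after $k$ steps, where $k\beta\to n(n+1)mT$. The unperturbed Euler step does not increase distances. By (\ref{orbit}), the perturbations add up to at most
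$$
c\|\phi_0\|^2+ck\epsilon^{2\tau}=c\|\phi_0\|^2+o(1).
$$
Moreover, $\phi_k\to0$. In view of (\ref{close}), the second claim follows by letting first $i\to\infty$ and then $s_0\to\infty$. Since $|y|=\sinh d$, the limit satisfies $d'=-n(n+1)m\sinh d$, which gives the last formula.
\end{proof}

Theorem \ref{main2} follows by contradiction, because a sequence with $|\log v_i|_{C^3}\leq\Lambda$ has a subsequence converging in $C^{2,\alpha}$ to a positive function. Together with Theorem \ref{foliation}, the next corollary proves Theorem \ref{main1}; in case (i), we take $\mathcal K$ to be the region bounded by a sufficiently large leaf.

\begin{coro}\label{unique}
There is an $r_1$ with the following property. If $P$ is future timelike, every STCMC cross-section contained in $\{r\geq r_1\}$ is one of the leaves $\Sigma_R$. If $P$ is spacelike, there is no such cross-section.
\end{coro}
\begin{proof}
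The spacelike case is contained in Lemma \ref{compactness}. Let $P$ be future timelike and suppose that there are STCMC surfaces $w_i$ with $\max w_i\to0$, none of which is a leaf. Let $R_i$ be their area radii. By Lemma \ref{compactness} and the normalization of the area, a subsequence of $R_iw_i$ converges smoothly to $V_*$. For large $i$, these functions are admissible for $\Lambda=2$ and satisfy $|y|\leq1$. By Theorem \ref{foliation}, the flow starting at $R_iw_i$ converges to $v_{R_i}$. As this flow is stationary, $R_iw_i=v_{R_i}$, a contradiction.
\end{proof}

\begin{rema}
If $P$ is past timelike, the foliation still exists and is unique. Indeed, then $\beta<0$, and one repeats the fixed point argument for $(y,\phi)\mapsto(2y-y_+,\phi_+)$, which is a contraction with the same fixed points as $\Psi_\epsilon$. Our method does not decide what happens if $P$ is null or zero. We also note that only finitely many derivatives in (\ref{af}) are used. Their number depends on $n$ and $\tau$ through Lemma \ref{contraction}, and we have not tried to minimize it.
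\end{rema}

\end{document}
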